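\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\begin{document}

\begin{center}
{\bf\Large Regular Sources of the Kerr Metric which Satisfy the Dominant
and the Strong Energy Conditions, and their Smallest Size}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Smooth, stationary, axisymmetric bodies without horizon, whose exterior is
exactly the region $r\geq k$ of the Kerr metric, are constructed. They have a
regular centre and no thin shell, and they satisfy the Weak (WEC), the Strong
(SEC) and the Dominant Energy Conditions (DEC). They are shown to exist for every
mass $M>0$, every rotation parameter $a$ and every $k>M+C_*|M^2-a^2|^{1/2}$, where
$C_*$ is an absolute constant. It is also shown that every such body has
$k\geq M+c_*|M^2-a^2|^{1/2}$, with another absolute constant $c_*>0$. The smallest
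value of $k-M$ is therefore determined up to a constant factor, below, at and
above the extreme value $a=M$. In particular the extreme Kerr metric has sources
which satisfy all the energy conditions and end arbitrarily close to its horizon
radius. The main step is the construction of a regular interior for the
near-horizon geometry of this metric.
\end{abstract}

\section{Introduction}

The search for a material source of the Kerr metric \cite{Kerr} is almost as old
as the metric. The early work, which includes the approximate bodies of Ref
\cite{Her} and the slowly rotating shell of Ref \cite{CI}, is reviewed in Ref
\cite{Kra}. Later came discs of infinite extent \cite{BL} and anisotropic
interiors bounded by thin shells \cite{Ky1}. Hernandez-Pastora and Herrera
\cite{HH} matched an anisotropic fluid to the Kerr metric without a shell, and
tabulated the signs of the density and of certain combinations of the stresses
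for $0.03\leq a/M\leq0.9$ and boundary radii from $2.67M$ to $5M$. Majidi
\cite{Maj} reports that all energy conditions hold for a range of parameters of
another ansatz, whose non-rotating limit contains exotic matter. These works
examine particular families, and do not determine how small a source can be.

Our starting point is the paper of Kyriakopoulos \cite{Ky2}. It gives five
families of interiors, matched at $r=k$, for which the WEC and the SEC are found
numerically to hold and the DEC to fail. In the coordinate
$\hat r=k(1-\sin(1-r/k))$ they are metrics of G\"urses and G\"ursey \cite{GG}
restricted to $k(1-\sin1)\leq\hat r\leq k$. Thus their locus $r=0$ is an inner
boundary and not a centre.

We shall ask for a complete body. Let $M>0$ and $a\geq0$. By a {\em source of
radius $k$} we mean a smooth Lorentzian metric on
$\mathbb R_t\times\mathbb R^3_x$ with the following properties.
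\begin{enumerate}
\item[(i)] It is invariant under the translations of $t$, the rotations about the
$x_3$ axis and the map $(t,\phi)\to(-t,-\phi)$, and the slices $t=$ const are
spacelike.
\item[(ii)] Outside a ball centred at the origin it is the region $r\geq k>0$ of the
Kerr metric in Boyer-Lindquist coordinates, $r$ being an increasing function of
$|x|$, and $r^2-2Mr+a^2>0$ in this region.
\end{enumerate}
We write $\mu$ for the energy density and $P_1,P_2,P_3$ for the principal
pressures, and we put
\begin{equation}
\kappa=\sqrt{|M^2-a^2|}.
\end{equation}

\noindent{\bf Theorem.} {\em There are constants $0<c_*\leq C_*$, independent of $M$
and $a$, with the following properties.

{\rm(a)} For every $k>M+C_*\kappa$ there is a source of radius $k$ which is an
anisotropic fluid in circular motion, with
\begin{equation}
\mu>|P_i|\quad(i=1,2,3),\qquad \mu+P_1+P_2+P_3>0
\label{strict}
\end{equation}
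at every point of the open ball bounded by $r=k$. It satisfies the WEC, the SEC
and the DEC everywhere. It has no horizon, and it is globally hyperbolic and
geodesically complete.

{\rm(b)} Every source which satisfies the SEC has $k>a$. If it also satisfies the
DEC, then $k\geq M+c_*\kappa$.}

\medskip
For $a=M$ the theorem is exact: such a source exists if and only if $k>M$. The
redshift of its poles, $(k^2+M^2)^{1/2}/(k-M)-1$, can be arbitrarily large. By
contrast, a static spherical body with the DEC and non-negative radial pressure
has $2M/k\leq48/49$ \cite{And}. For $a$ close to $M$, on either side, we can take
$k<2M$, so that part of the Kerr ergoregion lies in the vacuum. For $a$ slightly
below $M$ the vacuum can also contain the innermost stable circular orbit, which
is at $r-M\simeq(2M\kappa^2)^{1/3}$ \cite{BPT}.

The closest earlier results at high spin concern the black hole limit of rotating
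discs and fluids \cite{BW,NM,Mei,LZ,BZ}. There the exterior becomes the extreme
Kerr metric only in the limit, whereas here every member of the family has an
exactly Kerr exterior. For $a>M$, Nakao et al.\ \cite{Nak} studied numerically a
momentary configuration of a thin shell and found no lower bound on its radius.
Part (b) shows that there is one in equilibrium.

In Section 2 we express the energy conditions through the Ricci tensor, show how
a thin shell is removed, and prove part (b). In Section 3 we construct the sources
and prove part (a). The constants $c_*$ and $C_*$ are not computed. The matter is
defined by the Einstein equations, as in Refs \cite{HH,Ky2}. Its pressures may be
negative, and we claim neither an equation of state nor stability.

\section{The General Case}

\subsection{The line element and the energy conditions}

Away from the axis a metric with property (i) has the form
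\begin{equation}
g=-N^2dt^2+X^2(d\phi-\omega\,dt)^2+\sigma ,
\label{gen}
\end{equation}
where $\sigma$ is a metric on the meridional half plane. Let $\nabla$ and $K$ be its
connection and its Gauss curvature, and put $W=NX$ and $Z=X\,d\omega/(2N)$. We use
the orthonormal frame $e_0=N^{-1}(\partial_t+\omega\partial_\phi)$,
$e_3=X^{-1}\partial_\phi$, with $e_1,e_2$ meridional. The components of the Ricci
tensor which can be non-zero are given by the standard relations (see e.g.\ Ref
\cite{Bar})
\begin{align}
R_{00}&=W^{-1}\nabla\cdot(W\nabla\ln N)-2|Z|^2,\label{R00}\\
R_{33}&=-W^{-1}\nabla\cdot(W\nabla\ln X)-2|Z|^2,\label{R33}\\
R_{03}&=X^{-2}\nabla\cdot(X^2Z),\label{R03}\\
R_{ij}&=K\sigma_{ij}-N^{-1}\nabla_i\nabla_jN-X^{-1}\nabla_i\nabla_jX+2Z_iZ_j,
\qquad i,j=1,2.\label{Rij}
\end{align}
Half the sum of the diagonal components is the component
\begin{equation}
G_{00}=K-X^{-1}\nabla^2X-|Z|^2
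\label{G00}
\end{equation}
of the Einstein tensor. For the Kerr metric, with
\[
\Delta=r^2-2Mr+a^2,\qquad\Sigma=r^2+a^2\cos^2\theta,\qquad
\Pi=\Delta\Sigma+2Mr(r^2+a^2),
\]
we have
\begin{equation}
N^2=\frac{\Delta\Sigma}{\Pi},\qquad X^2=\frac{\Pi\sin^2\theta}{\Sigma},\qquad
\omega=\frac{2Mar}{\Pi},\qquad\sigma=\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big).
\label{kerr}
\end{equation}

For any source $N$ is bounded and bounded away from zero, $\omega$ and $X\omega$
are bounded, and the spatial metric is complete. Hence causal curves have bounded
speed with respect to $t$, and the slices are Cauchy surfaces. Every point can
send a signal to infinity, so there is no horizon. Along a geodesic $p_t$ and
$p_\phi$ are constant, so $N^2\,dt/d\tau=-p_t-\omega p_\phi$ is bounded. The
constancy of the norm of the tangent then bounds the spatial velocity. Therefore
every source is geodesically complete.

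We call a symmetric tensor $B$ at a point {\em admissible} if
\[
B(v,v)>0\qquad\mbox{and}\qquad\big(B-\tfrac12(\mathrm{tr}B)\,g\big)(v,v')>0
\]
for all non-zero future directed causal vectors $v,v'$. For the Ricci tensor these
are the strict SEC and the strict DEC, and the latter implies the WEC. We shall use
repeatedly that {\em the admissible tensors form a convex cone, and that
admissibility is an open condition on the pair $(g,B)$}. Because of stationarity,
all our perturbation arguments take place on compact sets.

If the Ricci tensor is diagonal in an orthonormal frame, with components
$r_0,r_1,r_2,r_3$, the Einstein equations give
\[
8\pi(\mu+P_1)=r_0+r_1,\qquad8\pi(\mu-P_1)=r_2+r_3,\qquad
8\pi(\mu+P_1+P_2+P_3)=2r_0,
\]
and the relations obtained by permuting $1,2,3$. Thus it is admissible exactly when
\begin{equation}
r_0>0\qquad\mbox{and}\qquad r_\alpha+r_\beta>0\quad(\alpha\neq\beta).
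\label{pairs}
\end{equation}
A positive definite tensor can be diagonalized together with $g$, and so it is
admissible. An admissible Ricci tensor of a metric (\ref{gen}) has
$R_{00}+R_{33}>2|R_{03}|$. It is diagonalized by a boost along $e_3$ and a rotation
of $e_1,e_2$. It therefore describes an anisotropic fluid in circular motion which
satisfies relations (\ref{strict}).

In Section 3 we shall have $R_{00}=R_{33}=E$. In this case the Ricci tensor is
admissible if
\begin{equation}
\begin{gathered}
E>0,\qquad T:=R_{11}+R_{22}>0,\qquad P:=E^2-R_{03}^2>0,\\
Q:=P+R_{11}R_{22}-R_{12}^2>0 .
\end{gathered}
\label{test}
\end{equation}
Indeed, the boost gives $r_0=r_3=\sqrt P$, and $r_1+r_2=T$. The numbers $r_0+r_1$ and
$r_0+r_2$ have a positive sum and the positive product $Q+T\sqrt P$. Hence relations
(\ref{pairs}) hold.

\subsection{Removal of a thin shell}

Suppose that $g$ has the properties (i) and (ii) with radius $k_0$, except that at
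$r=k_0$ it is only continuous, being smooth up to this surface from each side. Let
$\xi=dr$. The terms of the Ricci tensor which contain $\partial_r^2g$ are
${\cal P}(\partial_r^2g)$, where
\[
{\cal P}(j)_{\alpha\beta}=\tfrac12\big(\xi^\gamma\xi_\alpha j_{\beta\gamma}
+\xi^\gamma\xi_\beta j_{\alpha\gamma}-|\xi|^2j_{\alpha\beta}
-\xi_\alpha\xi_\beta\,j^\gamma{}_\gamma\big).
\]
Thus the Ricci tensor contains the term $S\,\delta(r-k_0)$, where
$S={\cal P}([\partial_rg])$ and the bracket denotes the outer minus the inner value.
A change of radial coordinate multiplies $S$ by a positive number.

\medskip
\noindent{\bf Lemma.} {\em Suppose that $S$ is admissible, and that the interior Ricci
tensor is admissible on the closed ball. Then for every $k>k_0$ there is a source of
radius $k$ whose Ricci tensor is admissible in the whole open ball bounded by $r=k$.}

\medskip
The proof has two steps. The second is a Lorentzian version of the smoothing of
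corners used in Riemannian geometry \cite{Per,Miao}.

First we fill the layer $k_0\leq r<k$ with matter. The tensor
$\mathsf e=g+2N^2dt^2$ is positive definite and
${\cal P}(\mathsf e)=-\frac12|\xi|^2\mathsf e$. Let $f=\exp(-L/(k-r))$ for $r<k$ and
$f=0$ for $r\geq k$. For $\epsilon$ small, the Ricci tensor of
$g-2\epsilon f\mathsf e$ in the layer is
\[
\epsilon f''\big(|\xi|^2\mathsf e+O(\epsilon f)\big)+O\big(\epsilon(f+|f'|)\big),
\]
with constants independent of $L$. For large $L$ we have $f''>0$ and
$(f+|f'|)/f''=O(1/L)$ uniformly in the layer. We fix $L$ large. The Ricci tensor is
then positive definite for $k_0\leq r<k$ and all small $\epsilon>0$. We continue the
perturbation a little inside the shell by the same formula, and cut it off there.
For small $\epsilon$ the interior Ricci tensor and $S$ remain admissible. We call
the new metric $g$ again. Its Ricci tensor has admissible limits $R^\pm$ on both
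sides of the shell.

Next let $y=r-k_0$ and $\varphi_d(y)=d^{-1}\varphi(y/d)$, where $\varphi\geq0$ is
smooth, even, supported in $[-1,1]$, non-increasing on $[0,1]$ and of integral one.
In a fixed thin collar of the shell we convolve $g$ with $\varphi_d$ in the variable
$y$, and we join the result to $g$ by a fixed cut-off function of $y$. This gives a
smooth metric $g_d$ with property (i). For $|y|\geq d$ the difference $g_d-g$ and its
first two derivatives tend to zero uniformly as $d\to0$. So the Ricci tensor is
admissible in that part of the collar. For $|y|\leq d$ put
$H=\int_{-d}^y\varphi_d$. Then
\[
\mathrm{Ric}(g_d)={\cal R}_H+\varphi_d\,(S+O(d))+O(d).
\]
Here ${\cal R}_H$ is the Ricci expression evaluated on $H$ times the outer 2-jet of
$g$ at $y=0$ plus $1-H$ times the inner 2-jet. It is smooth in $H\in[0,1]$ and equals
$R^-$ and $R^+$ at the two ends. There is a number $\Lambda$, independent of small
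$d$, such that the term with $S$ makes $\mathrm{Ric}(g_d)$ admissible wherever
$\varphi_d\geq\Lambda$. Where $\varphi_d\leq\Lambda$, the monotonicity of $\varphi$
gives $\min(H,1-H)\leq\Lambda d$, and so
\[
\mathrm{Ric}(g_d)=R^\pm+\varphi_dS+O(d).
\]
By convexity $R^\pm+\varphi_dS$ lies in a fixed compact set of admissible tensors.
Therefore $g_d$ is the required source for small $d$. \hfill$\Box$

\subsection{Lower bounds for the radius}

We now prove part (b) of the theorem. The SEC gives $R_{00}\geq0$, and Eq (\ref{R00})
can be written as
\begin{equation}
\nabla\cdot(X\nabla N)=NX(R_{00}+2|Z|^2)\geq0 .
\label{sub}
\end{equation}
Thus $N$ is subharmonic on the three dimensional ball and has its maximum on $r=k$.
For $a>0$, Eqs (\ref{kerr}) show that $N$ is not constant on this surface and is
largest at the poles. On the axis $N^2=1-2Mr/(r^2+a^2)$, whose derivative has the
sign of $r^2-a^2$. The boundary point lemma of Hopf therefore gives
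\begin{equation}
k>a .
\label{ka}
\end{equation}
This argument uses the Kerr metric only near $r=k$. It therefore also excludes a
regular ball with property (i) and the SEC matched inside the inner horizon, a
position which is allowed in Ref \cite{Ky2}. It shows as well that the parameters
$a=1.2k$, $M=k/2$ of the graphs of Example 5 of that paper admit no source with the
SEC.

For $a\leq M$ property (ii) already gives $k>M+\kappa$. For $a\geq2M$ relation
(\ref{ka}) gives $k-M>a-M\geq\kappa/\sqrt3$. It remains to treat $M<a\leq2M$. Here
relation (\ref{ka}) is too weak, since $a-M$ is only of order $\kappa^2/M$, and we
shall use the DEC. The idea is that a small value of $(k-M)/\kappa$ makes the flux of
$\nabla N$ small, and the matter is then unable to carry the angular momentum.

We take $M=1$ and put
\[
r=1+\kappa\sinh s,\qquad k=1+\kappa\sinh s_0 .
\]
By relation (\ref{ka}) we have $s_0>0$ and $\kappa\sinh s_0>a-1\geq\kappa^2/3$, so
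that $\kappa<3\sinh s_0$. We may assume $s_0\leq1$, and we must bound $s_0$ from
below. In the rest of this subsection $c$ and $C$ denote positive absolute constants,
which may change from line to line.

We rescale $t$ so that $N$ and $\omega$ are divided by $\kappa$. This does not change
$Z$. In the exterior
\[
\sigma=\Sigma\,(ds^2+d\theta^2),\qquad N=\cosh s\,(\Sigma/\Pi)^{1/2}.
\]
On any fixed bounded range of $s\geq0$ the functions $\Sigma$, $N$ and $X/\sin\theta$
have logarithms which are bounded together with their derivatives, uniformly in $a$.
On $s=s_0$ we have
\begin{equation}
|\partial_sN|\leq C(s_0+\kappa)\leq Cs_0,\qquad
-Z_s=\frac{a\sin\theta}{\Sigma\,\Pi}
\big(3k^4+a^2k^2(1+\cos^2\theta)-a^4\cos^2\theta\big)\geq c\sin\theta,
\label{bdry}
\end{equation}
where $Z_s=Z(\partial_s)$ and the last step uses $k>a$. Let $D$ be the meridional half
disc of the body. Integrals over meridional domains are taken with the area element
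of $\sigma$. The maximum principle gives $N\leq C$ in $D$. We integrate Eq
(\ref{sub}) over $D$, once as it stands and once multiplied by $N$. Since $X=0$ on
the axis, we get
\begin{equation}
\int_DNX(R_{00}+2|Z|^2)\leq Cs_0,\qquad\int_DX|\nabla N|^2\leq Cs_0 .
\label{small}
\end{equation}

Next we bound the energy by the method of Brill \cite{Bri}. Let $D_1$ be the union of
$D$ and the strip $s_0\leq s\leq s_1$, with $s_1\geq3$. Let $\rho$ be the
$\sigma$-harmonic function on $D_1$ which vanishes on the axis and equals
$\sin\theta$ on $s=s_1$. It is the restriction of an odd harmonic function on the
smooth disc formed by $D_1$ and its mirror image. We have $0<\rho\leq1$ off the axis,
and $\nabla\rho\neq0$ on the axis by the lemma of Hopf. Comparison in the strip gives
\begin{equation}
\rho\geq\sin\theta\,\frac{\sinh(s-s_0)}{\sinh(s_1-s_0)} .
\label{comp}
\end{equation}
For $1\leq s\leq s_1$ we can expand
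\[
\rho-e^{s-s_1}\sin\theta=\sum_{j\geq1}c_j\sin j\theta\,
\frac{\sinh j(s_1-s)}{\sinh j(s_1-1)},\qquad|c_j|\leq2 .
\]
We can therefore fix $s_1$, as an absolute constant, so that on $s=s_1$ we have
$\rho_s^2+\rho_\theta^2\geq1/4$ and the first two derivatives of $\rho$ are bounded by
$C$. Put $U=\ln(\rho/X)$ and $\ell=\ln|\nabla\rho|$. The function $U$ is smooth up to
the axis, and $U=\ell$ on the axis because $|\nabla X|=1$ there. In isothermal
coordinates $\rho$ is the real part of a holomorphic function. Hence $\nabla^2\ell$
equals $K$ plus positive point masses at the finitely many critical points of $\rho$.
Eq (\ref{G00}) now gives, in the sense of distributions,
\begin{align*}
\rho\,(G_{00}+|Z|^2+|\nabla U|^2)&=\rho\,(K+\nabla^2U)+2\nabla\rho\cdot\nabla U\\
&\leq\nabla\cdot\big(\rho\nabla(\ell+U)-(\ell-U)\nabla\rho\big).
\end{align*}
The vector in the last bracket vanishes on the axis, and its flux through $s=s_1$ is
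at most $C$. Since $G_{00}\geq0$ we conclude that
\begin{equation}
\int_{D_1}\rho\,G_{00}\leq C,\qquad\int_{D_1}\rho\,|\nabla U|^2\leq C .
\label{brill}
\end{equation}

The DEC bounds every frame component of the Einstein tensor by $G_{00}$, so that
$R_{00}\leq2G_{00}$ and $R_{33}\leq2G_{00}$. The SEC gives
$2v|R_{03}|\leq R_{00}+v^2R_{33}$ for $0\leq v\leq1$. Taking $v^2=R_{00}/(2G_{00})$,
or letting $v\to0$ if $R_{00}=0$, we find
\begin{equation}
R_{03}^2\leq2R_{00}G_{00}.
\label{point}
\end{equation}
Let $m=\min(X,\rho)$. We multiply Eq (\ref{R03}) by $N^2m^2$ and integrate over $D$.
The function $m^2/X^2=e^{2\min(U,0)}$ is Lipschitz, and integration by parts gives
\[
\Big|\int_0^\pi N^2m^2Z_s\,d\theta\Big|_{s=s_0}\leq
\int_D\big(N^2m^2|R_{03}|+2Nm^2|Z||\nabla N|+2N^2m^2|Z||\nabla U|\big).
\]
Since $m^2\leq X$, $m^2\leq\sqrt{X\rho}$ and $N\leq C$, relation (\ref{point}) bounds
the last integrand by $C$ times
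\[
\sqrt{NXR_{00}}\,\sqrt{\rho\,G_{00}}+
\sqrt{NX}\,|Z|\,\big(\sqrt X\,|\nabla N|+\sqrt\rho\,|\nabla U|\big).
\]
By relations (\ref{small}), (\ref{brill}) and the Cauchy-Schwarz inequality its
integral is at most $C\sqrt{s_0}$. For $s=s_0$ and $\theta$ in
$I=[\pi/4,3\pi/4]$ we have $m\geq c\rho$. Using the second of relations (\ref{bdry})
we obtain
\begin{equation}
\int_I\rho(s_0,\theta)^2\,d\theta\leq C\sqrt{s_0}.
\label{trace}
\end{equation}

Finally we show that $\rho$ cannot be small there. Since
$\rho_s/\rho=U_s+X_s/X$, relations (\ref{brill}) bound the integral of
$\rho_s^2/\rho$ over $[s_0,s_0+1]\times I$ by $C$. Together with relation
(\ref{trace}) this gives a $\theta\in I$ for which
$f(y)=\rho(s_0+y,\theta)^{1/2}$ satisfies
\[
f(0)^4\leq C\sqrt{s_0},\qquad\int_0^1f'^2\,dy\leq C .
\]
By relation (\ref{comp}), $f(y)^2\geq c_1y$ with an absolute constant $c_1>0$. Put
$y_0=4f(0)^2/c_1$. For $y\geq y_0$ we have $f(y)\geq2f(0)$, and so
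$(f(y)-f(0))^2\geq c_1y/4$. If $y_0<1$, the inequality of Hardy gives
\[
\frac{c_1}4\ln\frac1{y_0}\leq\int_0^1\frac{(f(y)-f(0))^2}{y^2}\,dy
\leq4\int_0^1f'^2\,dy\leq C .
\]
In either case $y_0\geq c$. Hence $f(0)\geq c$ and $s_0\geq c$. Therefore
$k-M\geq c\kappa$, and part (b) is proved.

\section{Examples}

\subsection{Example 1: the throat of the extreme Kerr metric}

Consider the line element
\begin{equation}
g=-e^{2s-2b}\,\Gamma\,dt^2+e^{2b}\,\Gamma\,(ds^2+d\theta^2)
+e^{2b}\,\frac{\sin^2\theta}{\Gamma}\,(d\phi-\omega\,dt)^2,\qquad
\Gamma=1-\frac{1-q}2\sin^2\theta,
\label{ans}
\end{equation}
where $b$, $\omega$ and $q\in[0,1]$ are functions of $s$, and $|x|=e^s$. It is smooth
on the axis $\sin\theta=0$, $x\neq0$. In this subsection a prime denotes $d/ds$. We
describe it by $q$ and the functions
\[
A=b',\qquad\nu=-e^{2b-s}\omega',\qquad\mbox{with}\quad b(0)=0,\quad\omega(0)=-1 .
\]
For $A=q=0$ and $\nu=1$ it is the near-horizon geometry $g_0$ of the extreme Kerr
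metric \cite{BH}, in units in which $2M^2=1$. We shall choose the three functions for
$s\leq0$ so that $g$ joins $g_0$ at $s=0$ across an admissible shell, has an
admissible Ricci tensor, and closes at a regular centre.

We put
\[
z=\frac{\sin\theta}{2\Gamma},\qquad w=\frac{\sin^2\theta}{2\Gamma},\qquad
n=1-q^2-\nu^2,\qquad\gamma=\tfrac12\ln\Gamma .
\]
Then $Z=-\nu z\,ds$, and $W=e^s\sin\theta$ is harmonic, which implies
$R_{00}=R_{33}=E$. We also have
\begin{gather*}
\Gamma^{-1}=1+(1-q)w,\qquad\gamma_s=\tfrac12q'w,\qquad
V:=\gamma_{ss}+\gamma_s=\tfrac12(q''+q')w-\tfrac12q'^2w^2,\\
1+\gamma_{\theta\theta}+\cot\theta\,\gamma_\theta=\frac{q+(1-q^2)w}{\Gamma},\qquad
1-\gamma_{\theta\theta}-2\gamma_\theta^2+3\cot\theta\,\gamma_\theta=\frac q\Gamma .
\end{gather*}
We take $e_1,e_2$ along $\partial_s,\partial_\theta$ and multiply all components by
$e^{2b}\Gamma$, which does not affect admissibility. Eqs (\ref{R00})-(\ref{Rij}) then
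give
\begin{equation}
\begin{aligned}
E&=-A'-A+V+(q+nw)/\Gamma,\\
R_{11}&=2A-2A'-2(A-\tfrac12q'w)^2-E,\\
R_{22}&=-A'-A-V+q/\Gamma,\\
R_{03}&=-z\,(\nu'+2A\nu-2\nu q'w),\\
R_{12}&=-z\cos\theta\,\big(2(1-q)A-q'/\Gamma\big).
\end{aligned}
\label{ric}
\end{equation}
The interior consists of three zones.

\medskip
\noindent{\em The outer zone.} Let $y=-s$, and let a dot denote $d/dy$. We take
$\nu=(1-q^2-n)^{1/2}$ and linearize Eqs (\ref{ric}) in $u=(A,q,n)$ about $u=0$. The
result ${\cal L}[u]$ has the components
\begin{equation}
\begin{aligned}
E&=\dot A-A+\tfrac12(\ddot q-\dot q)w+(q+nw)(1+w),\\
R_{11}&=2A+2\dot A-E,\\
R_{22}&=\dot A-A-\tfrac12(\ddot q-\dot q)w+q(1+w),\\
R_{03}&=-z\,(2A+\tfrac12\dot n+2\dot qw),\\
R_{12}&=-z\cos\theta\,\big(2A+\dot q(1+w)\big).
\end{aligned}
\label{lin}
\end{equation}
Here $w$ and $z$ are evaluated at $q=0$, so that $0\leq w\leq1$,
$z^2=\frac12w(1+w)$ and $z^2\cos^2\theta=\frac12w(1-w)$. We choose $u=0$ for $y<0$
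and, for $y\geq0$,
\begin{equation}
A=2+\beta+5y+\tfrac32y^2,\qquad q=4y+2y^2,\qquad n=7+9y+y^2,
\label{prof}
\end{equation}
with a small constant $\beta>0$. For $y>0$ we get
${\cal L}[u]=B_0+yB_1+\frac12y^2B_2$, and only $B_0$ depends on $\beta$. The table
gives these tensors for $\beta=0$. It also gives $B_*={\cal L}[u_*]$ for the constant
vector $u_*=(1,4,0)$.
\[
\begin{array}{c|c|c|c|c|c}
&E&R_{11}&R_{22}&-R_{03}/z&-R_{12}/(z\cos\theta)\\ \hline
B_0&3+7w+7w^2&11-7w-7w^2&3&\frac{17}2+8w&8+4w\\
B_1&2+11w+9w^2&14-11w-9w^2&2+6w&11+8w&14+4w\\
B_2&1+6w+2w^2&5-6w-2w^2&1+4w&6&6\\
B_*&3+4w&-1-4w&3+4w&2&2
\end{array}
\]
In every row $E>0$. The other quantities of relations (\ref{test}) are
\begin{align*}
B_0:\quad&T=7(1-w)(2+w),\\
&8P=(72-105w^2+136w^4)+w(47-16w^2),\\
&8Q=336-377w-273w^2+176w^3+200w^4\\
&\phantom{8Q}=238(1-w)^2+33w^2+11w(4w-3)^2+2(10w^2-7)^2,\\[1mm]
B_1:\quad&T=16-5w-9w^2,\\
&2P=(1+w)\big((8-41w+58w^2)+98w^3\big),\\
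&2Q=64-105w-67w^2+144w^3+114w^4\\
&\phantom{2Q}=(64-169w+125w^2)+16w(3w-2)^2+114w^4,\\[1mm]
B_2:\quad&T=6-2w-2w^2,\\
&P=(1-6w+22w^2)+24w^3+4w^4,\\
&Q=(6-10w+14w^2)+16w^3+4w^4,\\[1mm]
B_*:\quad&T=2,\qquad P=9+22w+14w^2,\qquad Q=6+4w .
\end{align*}
Each trinomial in brackets has negative discriminant, the first one as a polynomial
in $w^2$. So all these quantities are positive on $[0,1]$, except that $T$ of $B_0$
vanishes at $w=1$. The parameter $\beta$ adds $2\beta$ to this $T$. We fix $\beta>0$
so small that the other inequalities persist. Then $B_0,B_1,B_2$ and $B_*$ are
admissible, and by convexity so is ${\cal L}[u]$ for all $y\geq0$.

The terms $\dot A$, $\ddot q$ and $\dot n$ of Eqs (\ref{lin}) produce a delta function
at $y=0$. Its coefficient has the components
\begin{equation}
E=2+\beta+2w,\qquad R_{11}=R_{22}=2+\beta-2w,\qquad R_{03}=-\tfrac72z,\qquad R_{12}=0 .
\label{shell}
\end{equation}
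It is positive definite, because $(2+2w)^2-\frac{49}4z^2=(1+w)(4-\frac{17}8w)>0$.

We now stop the growth of $u$. Let $\chi$ be smooth, with values in $[0,1]$, equal to
$0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put
\[
\tilde u=(1-\chi(y/L))\,u+\chi(y/L)\,L^2u_* .
\]
For $L\leq y\leq3L$ the first two derivatives of $L^{-2}\tilde u$ are $O(1/L)$, and so
\[
L^{-2}{\cal L}[\tilde u]=(1-\chi)\frac{y^2}{2L^2}\,B_2+\chi B_*+O(1/L).
\]
The first two terms range over a fixed compact set of admissible tensors. We fix $L$
so large that the sum is admissible. In the exact metric (\ref{ans}) we take
$(A,q,n)=\epsilon\tilde u$ for $0\leq y\leq3L$. Since $q(0)=0$, this metric joins
$g_0$ continuously. Its Ricci tensor is
$\epsilon{\cal L}[\tilde u]+O(\epsilon^2)$ uniformly on this compact zone, and its
shell tensor is $\epsilon$ times the tensor (\ref{shell}) plus $O(\epsilon^2)$. We fix
$\epsilon>0$ so small that both are admissible and $q<1$. Near $y=3L$ the three
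functions are constant, with $A=q/4$, $n=0$ and $q=4\epsilon L^2$.

\medskip
\noindent{\em The middle zone.} For the constant values
\begin{equation}
q=\sin\psi,\qquad\nu=\cos\psi,\qquad A=q/4,\qquad0<\psi\leq\pi/2,
\label{cones}
\end{equation}
the metric is self-similar. Since $\frac12\leq\Gamma\leq1$, Eqs (\ref{ric}) give
\[
E=R_{22}=\frac{4A}\Gamma-A\geq\frac{3A}\Gamma,\quad T=2A(1-A)\geq\frac{3A}2,\quad
|R_{03}|\leq\frac A\Gamma,\quad|R_{12}|\leq\frac A{2\Gamma}.
\]
Hence $P>0$ and $Q=TE-R_{03}^2-R_{12}^2\geq A^2/\Gamma^2>0$. Thus the Ricci tensor is
admissible, uniformly for $\psi$ in the compact interval from $\arcsin(4\epsilon L^2)$
to $\pi/2$. We let $\psi$ run smoothly through this interval as $s$ decreases, keeping
it constant near the two ends. Eqs (\ref{ric}) do not contain $s$, $b$ or $\omega$
explicitly. So if the change takes place over a range of $s$ of length $L'$, the
additional terms are $O(1/L')$, and for large $L'$ the Ricci tensor remains admissible.
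A similar slow passage through a family of cones is used for positive Ricci curvature
in Ref \cite{CN}.

\medskip
\noindent{\em The central zone.} We have now reached $q=1$, $\nu=0$ and $A=1/4$. We keep
$q=1$ and $\nu=0$, so that $\Gamma=1$ and $\omega$ is a constant $\omega_0$. Eqs
(\ref{ric}) become
\[
E=R_{22}=1-A-A',\qquad T=2A(1-A)-2A',\qquad R_{03}=R_{12}=0,\qquad Q=TE .
\]
Relations (\ref{test}) hold whenever $0<A<1$ and $A'\leq0$. We choose such an $A$ which
passes smoothly from $1/4$ to $(1+e^{2s})^{-1}$ as $s$ decreases. Near $x=0$ we then
have, with a constant $b_0>0$,
\[
g=-\frac{1+|x|^2}{b_0^2}\,dt^2+\frac{b_0^2}{1+|x|^2}\,
\big|dx-\omega_0(-x_2,x_1,0)\,dt\big|^2 .
\]
This metric is smooth at $x=0$. The orthonormal components of its Ricci tensor are
$R_{00}=R_{22}=R_{33}=(1+2A)/b_0^2$ and $R_{11}=(4A-1)/b_0^2$. They all tend to
$3/b_0^2$, so that the Ricci tensor is admissible at the centre as well.

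We have thus obtained a smooth metric $g_c$ on $\mathbb R\times\{|x|\leq1\}$ with
property (i). Its Ricci tensor is admissible on the closed ball, and it joins $g_0$ at
$|x|=1$ across an admissible shell.

\subsection{Example 2: extreme and nearly extreme Kerr metrics}

Take $M=1$. For $\lambda>0$ we introduce a parameter $\zeta$ and new coordinates by
\[
a^2=1-\lambda^2\zeta,\qquad r=1+\lambda e^s,\qquad t_{BL}=2t/\lambda,\qquad
\phi_{BL}=\phi+t/\lambda,
\]
where the subscript marks the Boyer-Lindquist coordinates. Then
$\Delta=\lambda^2(e^{2s}-\zeta)$, and the Kerr metric (\ref{kerr}) is
$2g_{\lambda,\zeta}$, where
\[
2g_{\lambda,\zeta}=-\frac{4\Sigma(e^{2s}-\zeta)}{\Pi}\,dt^2
+\Sigma\Big(\frac{e^{2s}ds^2}{e^{2s}-\zeta}+d\theta^2\Big)
+\frac{\Pi\sin^2\theta}\Sigma\Big(d\phi+\frac{1-4ar/\Pi}\lambda\,dt\Big)^2 .
\]
For $|s|\leq1$ we have $\Pi=4(1+2\lambda e^s)+O(\lambda^2)$, and so
$(1-4ar/\Pi)/\lambda=e^s+O(\lambda)$. Also $\Sigma\to1+\cos^2\theta$. Hence
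$g_{\lambda,\zeta}\to g_0$ as $(\lambda,\zeta)\to(0,0)$, with all derivatives on
$|s|\leq1$. This includes the axis, because
$\Pi-\Sigma^2=a^2\sin^2\theta\,(\Sigma+2r)$.

Let $\chi(s)$ be a smooth function equal to $1$ near $s=0$ and to $0$ for $s\leq-1/2$,
and define
\[
g=g_{\lambda,\zeta}\quad(s\geq0),\qquad
g=g_c+\chi(s)\,(g_{\lambda,\zeta}-g_0)\quad(s\leq0).
\]
This metric is continuous, and the jump of its radial derivative is the same as in
Example 1. As $(\lambda,\zeta)\to(0,0)$ its interior Ricci tensor and its shell tensor
converge uniformly to those of Example 1. So there is an absolute constant
$\epsilon_0>0$ such that both are admissible for $0<\lambda\leq\epsilon_0$ and
$|\zeta|\leq\epsilon_0^2$. We return to the coordinates $t_{BL},\phi_{BL}$ on the whole
manifold and apply the Lemma to $2g$. Since $|\zeta|=\kappa^2/\lambda^2$, we find after
restoring $M$ that a source with relations (\ref{strict}) exists whenever
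\begin{equation}
k>M(1+\lambda)\quad\mbox{for some $\lambda$ with}\quad
0<\lambda\leq\epsilon_0,\quad\kappa\leq\epsilon_0\lambda M .
\label{near}
\end{equation}
For $a=M$ this covers every $k>M$.

\subsection{Example 3: arbitrary mass and rotation parameter}

Away from extremality it is enough to use a weak field body. The idea is an old one
\cite{Her}, and we give the argument because we need it uniformly in $a/M$.

Let $r=|x|$, let $\eta$ be the Minkowski metric, and let $g_{M,a}$ be the Kerr metric.
Let $\chi(r)$ be smooth, equal to $0$ near $[0,1/2]$ and to $1$ for $r\geq3/4$. For small
$a$ the map which multiplies $x_1$ and $x_2$ by $(1+\chi a^2/r^2)^{1/2}$ is a
diffeomorphism. It pulls $\eta$ back to a flat metric $\eta_a$, which equals $g_{0,a}$
for $r\geq3/4$. The tensor $h_{M,a}=(g_{M,a}-g_{0,a})/M$ depends smoothly on $(M,a)$
near $(0,0)$ for $1/2\leq r\leq2$, and $h_{0,0}=(2/r)(dt^2+dr^2)$. Put
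\[
h=-2\Phi\,(dt^2+|dx|^2)-\pounds_{\chi\partial_r}\eta,\qquad
\Phi=\frac{r^2-5}4\quad(r\leq1),\qquad\Phi=-\frac1r\quad(r\geq1),
\]
where $\pounds$ is the Lie derivative. Then $h$ is continuous and equals $h_{0,0}$ for
$r\geq1$. Its linearized Ricci tensor is $dt^2+|dx|^2$ times the Euclidean Laplacian of
$\Phi$, which is $3/2$ in the unit ball plus $\frac12\delta(r-1)$. The metric
\[
g=\eta_a+M\big(h+\chi\,(h_{M,a}-h_{0,0})\big)
\]
is continuous and equals $g_{M,a}$ for $r\geq1$. Since $\eta_a$ is flat, its interior
Ricci tensor and its shell tensor, divided by $M$, converge uniformly as
$(M,a)\to(0,0)$. Their limits are $\frac32(dt^2+|dx|^2)$ and $\frac12(dt^2+|dx|^2)$.
So both are admissible when $\max(M,a)\leq\epsilon_1$, with an absolute constant
$\epsilon_1>0$. By the Lemma and a change of scale, a source with relations
(\ref{strict}) exists whenever
\begin{equation}
k>\max(M,a)/\epsilon_1 .
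\label{far}
\end{equation}

We can now complete the proof of part (a). Put
\[
C_*=\max\big(\epsilon_0^{-1},\ (1+\epsilon_0^{-2})/\epsilon_1\big)
\]
and let $k>M+C_*\kappa$. If $\kappa=0$, relation (\ref{near}) holds for small
$\lambda$. If $0<\kappa\leq\epsilon_0^2M$, it holds with
$\lambda=\kappa/(\epsilon_0M)$. If $\kappa>\epsilon_0^2M$, then
$\max(M,a)\leq M+\kappa<(1+\epsilon_0^{-2})\kappa$ and relation (\ref{far}) holds.
Therefore the source exists in every case. Its remaining properties were established
in Section 2.1.

\end{document}
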